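# Near-Optimal Testing of Positive Semidefiniteness from Ridge Leverage Scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how many entries of a bounded symmetric $n\times n$ matrix must be read to decide whether it is positive semidefinite (PSD) or has squared Frobenius distance at least $\varepsilon n^2$ from every PSD matrix. Bakshi, Chepurko and Jayaram gave a tester with $\tilde O(\varepsilon^{-4})$ queries, and a lower bound of $\tilde\Omega(\varepsilon^{-2})$ for non-adaptive algorithms only. We show that one random principal submatrix of order $O(1/\varepsilon)$ suffices, and that even adaptive algorithms with two-sided error need $\tilde\Omega(\varepsilon^{-2})$ queries. The sample size is suggested by an idea from quantum-inspired linear algebra: a length-squared sample already contains a ridge leverage-score sample. Here the analogy concerns a square root of the input, whose existence is the very property being tested. We also obtain the query complexity for every Schatten-$p$ distance with $p\ge2$.

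## 1 Introduction

Kernel matrices, covariance matrices and Gram matrices of Euclidean point sets are PSD, and many sublinear-time algorithms rely on this property. Verifying it exactly requires reading the whole input. Property testing asks instead for an algorithm that reads a few entries, accepts PSD matrices, and rejects matrices that are far from the PSD cone.

Bakshi, Chepurko and Jayaram [BCJ20] showed that this is possible when the entries are bounded. For distance in the spectral norm, their upper and lower bounds nearly match. For Euclidean (Frobenius) distance they left a quadratic gap. Their tester inspects a principal submatrix of order $\tilde O(\varepsilon^{-2})$, and so makes $\tilde O(\varepsilon^{-4})$ queries, while their lower bound is $\tilde\Omega(\varepsilon^{-2})$.

> *Question 1: Do $O(\varepsilon^{-2})$ entries suffice to test positive semidefiniteness in Euclidean distance?*

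That lower bound also assumes that all queries are fixed in advance. Its hard instances are built from blow-ups of short cycles, which an adaptive algorithm can trace one edge at a time. Adaptivity gives polynomial savings for other testing problems on dense inputs [BT04, GR10], and the only adaptive lower bound we know of for this one is the trivial $\Omega(1/\varepsilon)$.

> *Question 2: Can a tester save a polynomial factor by choosing its queries adaptively?*

### 1.1 Our Results

The answer to Question 1 is yes, and the answer to Question 2 is no. The query complexity is therefore $\tilde\Theta(\varepsilon^{-2})$.

**Connection to Ridge Leverage Scores.** Chepurko, Clarkson, Horesh, Lin and Woodruff [CCH+22] improved quantum-inspired algorithms by recognizing that length-squared sampling, with enough oversampling, performs ridge leverage-score sampling. The reason is that a row $v_i$ of a matrix $V$ satisfies
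$$v_i^\top(V^\top V+\lambda I)^{-1}v_i\le \|v_i\|^2/\lambda .$$

Suppose that $A=VV^\top$ has entries in $[-1,1]$. Then $\|v_i\|^2=A_{ii}\le1$, so for $\lambda=\varepsilon n$ about $1/\varepsilon$ uniform indices contain a ridge leverage-score sample of $V$. The Nyström approximation from such a sample leaves a PSD residual of norm $O(\varepsilon n)$ and trace at most $n$. Its squared Frobenius error is thus $O(\varepsilon n^2)$, which is the accuracy we need. Sampling the rows of $A$ itself to the same resolution would cost $\|A\|_F^2/\lambda^2$ indices, which can be $\varepsilon^{-2}$.

When $A$ is far from PSD there is no factor $V$, and sampling theorems for $V$ do not apply. However, the ridge score of an index *relative to the current sample* is a function of entries of $A$. It obeys the length-squared bound unless that index exposes a negative eigenvalue. We show that the next two indices are either likely to expose one, or reduce the average score by an amount proportional to the error of a PSD approximation of $A$.

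We now state the problem and the model.

**Problem 1 (PSD Testing).** Given $\varepsilon\in(0,1)$ and a symmetric $A\in[-1,1]^{n\times n}$, distinguish with probability at least $2/3$ between $A\succeq0$ and
$$\min_{B\succeq0}\|A-B\|_F^2\ge\varepsilon n^2 .$$
In the second case $A$ is called *$\varepsilon$-far*.

**Definition 2 (Entry Query Model).** A query $(i,j)$ returns the real number $A_{ij}$. An algorithm is *non-adaptive* if its queries do not depend on earlier answers. It has *one-sided error* if it always accepts PSD inputs.

**Theorem 3 (Testing with one submatrix).** *If $A$ is $\varepsilon$-far, then with probability at least $2/3$ its principal submatrix on $\lceil30/\varepsilon\rceil$ independent uniform indices is not PSD. Hence Problem 1 has a non-adaptive tester with one-sided error and $O(\varepsilon^{-2})$ queries.*

For the lower bound we hide many weak signals under Gaussian noise. Each is spread around a cycle of dense blocks and carries a sign, and the signs decide whether the matrix is PSD. No single entry reveals a useful edge of a cycle. We prove that, whatever adaptive strategy is used, correlations in the posterior distribution decay geometrically along the cycle, so the sign stays hidden.

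**Theorem 4 (Adaptive lower bound).** *There is a constant $c$ such that, for all sufficiently small $\varepsilon$ and all $n\ge1/\varepsilon$, every algorithm for Problem 1 makes at least $\varepsilon^{-2}/\log^c(1/\varepsilon)$ queries in the worst case. This includes adaptive algorithms with two-sided error.*

Our exponent $c$ is large and not optimized. The exact logarithmic factor remains open.

**Corollary 5 (Schatten distances).** *Let $2\le p<\infty$, let $\delta$ be sufficiently small, and let $n\ge\delta^{-p/(p-1)}$. For symmetric $A\in[-1,1]^{n\times n}$, the query complexity of distinguishing $A\succeq0$ from $\min_{B\succeq0}\|A-B\|_{S_p}\ge\delta n$ is $\tilde\Theta(\delta^{-2p/(p-1)})$, with or without adaptivity.*

The tester extends to length-squared sampling of matrices with unbounded entries, and to Euclidean distance matrices of any dimension.

**Corollary 6 (Weighted matrices and distance matrices).**

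1. *Let $A$ be symmetric with $|A_{ij}|\le\sqrt{w_iw_j}$ for some $w_i>0$, and suppose $\min_{B\succeq0}\|A-B\|_F^2\ge\varepsilon(\sum_iw_i)^2$. Then $\lceil30/\varepsilon\rceil$ indices drawn independently in proportion to $w_i$ give a non-PSD submatrix with probability at least $2/3$.*
2. *Let $\Delta\in[0,1]^{n\times n}$ be symmetric with zero diagonal. Then $O(\varepsilon^{-2})$ queries suffice to test whether $\Delta$ is a matrix of squared Euclidean distances or has squared Frobenius distance at least $\varepsilon n^2$ from every such matrix.*

**Table 1.** Bounds for Problem 1.

| Quantity | This work | Prior work |
|---|---|---|
| Order of the sampled submatrix | $O(\varepsilon^{-1})$, Thm. 3 | $\tilde O(\varepsilon^{-2})$ [BCJ20] |
| Queries, upper bound | $O(\varepsilon^{-2})$, Thm. 3 | $\tilde O(\varepsilon^{-4})$ [BCJ20] |
| Queries, non-adaptive lower bound | $\tilde\Omega(\varepsilon^{-2})$, Thm. 4 | $\tilde\Omega(\varepsilon^{-2})$ [BCJ20] |
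| Queries, adaptive lower bound | $\tilde\Omega(\varepsilon^{-2})$, Thm. 4 | $\Omega(\varepsilon^{-1})$, trivial |

### 1.2 Related Work

**Sampling and Nyström Approximation.** For matrices promised to be PSD, Nyström approximation by uniform or ridge leverage-score sampling is analyzed in [Bac13, AM15, MM17]. Scores relative to a growing sample appear in online row sampling [CMP16]. The residual trace is a standard potential in adaptive sampling [DRVW06] and randomly pivoted Cholesky [CETW25], and has a counterpart in correlation rounding [BRS11]. We use this potential without the PSD promise. Growing a submatrix until it yields a certificate goes back to rank testing [KS03].

**Sublinear Algorithms for Spectra and Dense Inputs.** Random submatrices approximate all eigenvalues of a bounded matrix to additive error $\delta n$ [BDD+24], and order $\tilde O(\delta^{-2})$ suffices by an argument that also uses leverage scores [SW25]. This does not give Theorem 3, because the distance to the cone may be spread over many small eigenvalues. PSD testing with matrix-vector and bilinear queries is studied in [NSW22]. Optimal vertex sample sizes for dense Max-Cut and constraint satisfaction were found recently [BK26, BW26]. Those results concern additive error and fixed finite alphabets, whereas a Gram representation assigns vectors of unbounded dimension.

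**Lower Bounds.** Using cycles that agree locally but differ spectrally is an idea we take from [BCJ20]. For Max-Cut, He [He26] proves tight non-adaptive bounds and a cubic adaptive lower bound. Our blocks are instances of the spiked covariance model [Joh01]. Deriving decay of correlations from strong convexity follows Helffer and Sjöstrand [HS94]; we prove the version we need.

## 2 Outline

Section 3 lists the results we cite and defines ridge scores for indefinite matrices. Section 4 presents the tester, and Section 5 the hard distributions. Appendices A, B and C contain the proofs for these three sections, in the same order.

## 3 Preliminaries

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $X_{*,P}$ for the columns of $X$ indexed by $P$. The notations $\tilde O,\tilde\Omega,\tilde\Theta$ hide powers of the logarithm of their argument. The Schatten norm $\|X\|_{S_p}$ is the $\ell_p$ norm of the singular values. If $B\succeq0$ then $\lambda_i(A-B)\le\lambda_i(A)$ for all $i$. Hence the Schatten-$p$ distance from $A$ to the PSD cone is the $\ell_p$ norm of its negative eigenvalues.

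**Lemma 7 (Covariance estimation, [Ver12, Theorem 5.39 and Remark 5.40]).** *Let $z_1,\dots,z_N\in\mathbb R^d$ be i.i.d., with $N\ge d$ and $\mathbb E e^{\langle u,z_1\rangle}\le e^{\|u\|^2}$ for all $u$. With probability at least $1-2e^{-d}$,*
$$\Big\|\frac1N\sum_iz_iz_i^\top-\mathbb Ez_1z_1^\top\Big\|=O(\sqrt{d/N}).$$

**Lemma 8 (Gaussian matrix martingales, [Tro11, Theorem 2.3]).** *Let $\xi_1,\dots,\xi_q$ be independent standard Gaussians, and let $M_s$ be a symmetric $d\times d$ matrix determined by $\xi_1,\dots,\xi_{s-1}$. Then*
$$\Pr\Big[\big\|\textstyle\sum_s\xi_sM_s\big\|\ge t\ \text{ and }\ \big\|\sum_sM_s^2\big\|\le\sigma^2\Big]\le2d\,e^{-t^2/(2\sigma^2)}.$$

This is the cited theorem applied with $\mathbb Ee^{\theta\xi M}=e^{\theta^2M^2/2}$.

**Lemma 9 (Brascamp–Lieb inequality, [BL76, BL00]).** *Let $\mu$ have density proportional to $e^{-U}$ on a convex body, where $U$ is smooth and $\nabla^2U\succeq\alpha I$ with $\alpha>0$. Then $\operatorname{Var}_\mu f\le\alpha^{-1}\mathbb E_\mu\|\nabla f\|^2$ for every smooth $f$.*

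The next result is used only for Corollary 5.

**Theorem 10 (Spectral-norm tester, [BCJ20]).** *There is a non-adaptive algorithm with $\tilde O(\varepsilon^{-2})$ queries to a symmetric $A\in[-1,1]^{n\times n}$ that always accepts if $A\succeq0$, and rejects with probability at least $2/3$ if $\lambda_{\min}(A)\le-\varepsilon n$.*

For a sequence $S=(x_1,\dots,x_t)$ of indices, let $A_S=(A_{x_ax_b})_{a,b\le t}$. Repetitions are allowed, and do not affect whether $A_S$ is PSD. We write $(S,y)$ for $S$ with $y$ appended.

**Definition 11 (Consistent sample, ridge score).** A sequence $S$ is *consistent* if $A_S\succeq0$. For consistent $S$, let
$$B^S=A_{*,S}(A_S+I)^{-1}A_{*,S}^\top,\qquad R^S=A-B^S,\qquad \tau_S(x)=R^S_{xx}.$$
The empty sequence is consistent, with $B^S=0$.

The matrix $B^S$ is PSD even when $A$ is not. If $A=VV^\top$, and $V_S$ holds the sampled rows of $V$, then $\tau_S(x)=v_x^\top(V_S^\top V_S+I)^{-1}v_x$. This is the ridge leverage score of $v_x$ relative to the sample. The following lemma shows that the length-squared bound needs only local consistency.

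**Lemma 12 (Local length-squared bound).** *If $(S,y)$ is consistent, then $0\le\tau_S(y)\le A_{yy}$, and for every $x$,*
$$\tau_{(S,y)}(x)=\tau_S(x)-\frac{(R^S_{xy})^2}{1+\tau_S(y)} .$$

## 4 Testing with Ridge Leverage Scores

The tester never computes a score. The scores enter only in its analysis.

> **Algorithm 1** $\text{TestPSD}(A,\varepsilon)$
>
> **Input:** entry access to a symmetric $A\in[-1,1]^{n\times n}$, and $\varepsilon\in(0,1)$
>
> **Output:** "accept", or a principal submatrix that is not PSD
>
> 1. Draw a sequence $S$ of $\lceil30/\varepsilon\rceil$ independent uniform indices.
> 2. Query $A_S$.
> 3. Accept if $A_S\succeq0$. Otherwise reject and return the submatrix on the distinct indices of $S$.

Theorem 3 and Corollary 6 follow from a bound on the waiting time for a certificate.

**Lemma 13 (Time to inconsistency).** *Let $A\in[-1,1]^{n\times n}$ be symmetric and let $\pi$ be a distribution on $[n]$. Suppose that*
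$$\mathbb E_{x,y\sim\pi}(A_{xy}-B_{xy})^2\ge\varepsilon$$
*for every $B\succeq0$ that satisfies $B_{xx}\le\max(A_{xx},0)$ for all $x$. Draw $x_1,x_2,\dots$ independently from $\pi$, and let $T$ be the first $t$ for which $(x_1,\dots,x_t)$ is inconsistent. Then $\mathbb ET\le10/\varepsilon$.*

## 5 A Lower Bound for Adaptive Testers

Let $m$ be a large integer, and set
$$L=\lceil2\log_2m\rceil,\qquad \theta=L^{-8},\qquad \beta=\sqrt{\theta/m},\qquad r=\lfloor m/L^5\rfloor,\qquad N=mL^{21}.$$
Asymptotic notation here and in Appendix C refers to $m\to\infty$. Let $\nu$ be the standard Gaussian distribution conditioned on $[-1,1]$. Its variance $v\in(0,1)$ is an absolute constant.

**Definition 14 (Hidden signed cycles).** For $a\in[r]$ and $\ell\in[L]$, draw independently:

- a vector $h_{a,\ell}\sim\nu^{\otimes m}$;
- a uniform vector $g_{a,\ell}\in\{\pm1\}^N$;
- a $2m\times N$ matrix $W_\ell$ of standard Gaussians.

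Given signs $s\in\{\pm1\}^r$, put $h_{a,L+1}=s_ah_{a,1}$ and
$$Y_\ell=W_\ell+\beta\sum_{a=1}^r\begin{pmatrix}h_{a,\ell}\\h_{a,\ell+1}\end{pmatrix}g_{a,\ell}^\top .$$
The matrix $Y$ has $L$ groups of $m$ rows and $L$ groups of $N$ columns. Column group $\ell$ holds the upper half of $Y_\ell$ in row group $\ell$, the lower half in row group $\ell+1$ (cyclically), and zeros elsewhere. Let $\mathcal D_+$ and $\mathcal D_-$ be the laws of $Y$ when all signs are $+1$ and all signs are $-1$, respectively.

The signs change $r$ singular values of $Y$ by a noticeable amount.

**Lemma 15 (Spectral separation).** *Let $\rho^2=2+v\theta(4-3/L^2)$. Each of the following holds with probability $1-o(1)$:*

1. *Under $\mathcal D_-$, $\ \sigma_1(Y)^2/N\le\rho^2$.*
2. *Under $\mathcal D_+$, $\ \sigma_r(Y)^2/N\ge\rho^2+2v\theta/L^2$.*
3. *Under either law, all entries of $Y$ are at most $\sqrt N$ in absolute value.*

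Nevertheless, the signs cannot be detected with $m^2$ queries.

**Lemma 16 (Indistinguishability).** *If an algorithm adaptively reads at most $m^2$ entries of $Y$, its acceptance probabilities under $\mathcal D_+$ and $\mathcal D_-$ differ by $o(1)$.*

The input given to the tester is a blow-up of
$$A_0=\begin{pmatrix}I&Y/(\rho\sqrt N)\\ Y^\top/(\rho\sqrt N)&I\end{pmatrix},\tag{1}$$
which is PSD exactly when $\sigma_1(Y)\le\rho\sqrt N$.

## A Preliminaries

*Proof of Lemma 12.* Let $S$ have length $t$. The matrix $A_{(S,y)}+\operatorname{diag}(I_t,0)$ is PSD, and its leading block $A_S+I$ is positive definite. The Schur complement of that block is $\tau_S(y)$, so $\tau_S(y)\ge0$. Since $B^S\succeq0$, we also have $\tau_S(y)\le A_{yy}$.

Now consider $A_{(S,y,x)}+\operatorname{diag}(I_t,1,0)$. Eliminating its first $t+1$ coordinates leaves $\tau_{(S,y)}(x)$. Eliminating only the first $t$ leaves
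$$\begin{pmatrix}1+\tau_S(y)&R^S_{xy}\\R^S_{xy}&\tau_S(x)\end{pmatrix}.$$
One further elimination step gives the formula. ∎

## B Testing with Ridge Leverage Scores

*Proof of Lemma 13.* Let $S_t=(x_1,\dots,x_t)$. Subsequences of a consistent sequence are consistent, so
$$a_t:=\Pr[T>t]=\Pr[S_t\text{ is consistent}].$$
Let $x,y\sim\pi$ be two fresh indices, and define
$$\Phi_t=\mathbb E\big[\tau_{S_t}(x)\cdot\mathbf 1\{(S_t,x)\text{ is consistent}\}\big].$$
Here and below, an expression multiplied by an indicator is zero outside the event. By Lemma 12, $0\le\Phi_t\le1$.

Let $\mathcal C_t$ be the event that $(S_t,y,x)$ is consistent. It has probability $a_{t+2}$. On this event both $(S_t,x)$ and $(S_t,y)$ are consistent, and $0\le\tau_{S_t}(y)\le1$. Since $(S_t,y)$ is distributed as $S_{t+1}$, Lemma 12 gives
$$\Phi_{t+1}\le\mathbb E\big[\tau_{S_t}(x)\mathbf 1_{\mathcal C_t}\big]-\tfrac12\mathbb E\big[(R^{S_t}_{xy})^2\mathbf 1_{\mathcal C_t}\big]\le\Phi_t-\tfrac12\mathbb E\big[(R^{S_t}_{xy})^2\mathbf 1_{\mathcal C_t}\big].\tag{2}$$
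The second step uses that $\tau_{S_t}(x)\ge0$ whenever $(S_t,x)$ is consistent.

Fix a consistent value $S$ of $S_t$. Obtain $\hat B$ from $B^S$ by zeroing row and column $z$ for every $z$ such that $(S,z)$ is inconsistent. Then $\hat B\succeq0$, and Lemma 12 gives $\hat B_{zz}\le\max(A_{zz},0)\le1$. It follows that the entries of $\hat B$ lie in $[-1,1]$, and those of $A-\hat B$ lie in $[-2,2]$. On $\mathcal C_t$ we have $A_{xy}-\hat B_{xy}=R^S_{xy}$. Applying the hypothesis to $\hat B$,
$$\varepsilon\le\mathbb E_{x,y}\big[(R^S_{xy})^2\mathbf 1_{\mathcal C_t}\big]+4\Pr_{x,y}[\mathcal C_t\text{ fails}].$$

Multiply by $\Pr[S_t=S]$, sum over consistent $S$, and use (2). This gives
$$\varepsilon a_t\le2(\Phi_t-\Phi_{t+1})+4(a_t-a_{t+2}).$$
Both differences telescope, so
$$\varepsilon\,\mathbb ET=\varepsilon\sum_{t\ge0}a_t\le2\Phi_0+4(a_0+a_1)\le10. \qquad ∎$$

*Proof of Theorem 3.* Algorithm 1 accepts every PSD matrix. An $\varepsilon$-far matrix satisfies the hypothesis of Lemma 13 with $\pi$ uniform. By Markov's inequality, it is accepted with probability $\Pr[T>\lceil30/\varepsilon\rceil]\le1/3$. ∎

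*Proof of Corollary 6.* For the first claim, let $\pi_i=w_i/\sum_jw_j$, and write $X'_{ij}=X_{ij}/\sqrt{w_iw_j}$ for any matrix $X$. This rescaling is a bijection of the PSD cone, and $A'$ has entries in $[-1,1]$. Moreover,
$$\mathbb E_{x,y\sim\pi}(A'_{xy}-B'_{xy})^2=\|A-B\|_F^2\Big/\Big(\sum_iw_i\Big)^2 .$$
A sequence is consistent for $A'$ exactly when it is consistent for $A$. The claim follows from Lemma 13 for $A'$ and Markov's inequality.

For the second claim, let $A_{xy}=\frac12(\Delta_{x1}+\Delta_{y1}-\Delta_{xy})$. Then $A$ has entries in $[-1,1]$ and a nonnegative diagonal, and each entry costs three queries. If $\Delta$ is a matrix of squared Euclidean distances, then $A$ is a Gram matrix.

Conversely, let $B\succeq0$ with $B_{xx}\le A_{xx}$ for all $x$. Raising its diagonal to that of $A$ keeps it PSD. The squared distances $\Delta'$ between the resulting Gram vectors satisfy $\Delta'_{xy}-\Delta_{xy}=2(A_{xy}-B_{xy})$ for $x\ne y$. So in the far case $\|A-B\|_F^2\ge\varepsilon n^2/4$, and Lemma 13 applies with $\varepsilon/4$. ∎

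## C A Lower Bound for Adaptive Testers

*Proof of Lemma 15.* Let $H_\ell\in\mathbb R^{m\times r}$ have columns $h_{a,\ell}$, and let $H=\operatorname{diag}(H_1,\dots,H_L)$. Apply Lemma 7 to the rows of each $H_\ell$. With probability $1-o(1)$,
$$\|H^\top H/m-vI\|=O(\sqrt{r/m})=o(L^{-2}).\tag{3}$$

Condition on such an $H$, and put $K_\ell=\binom{H_\ell}{H_{\ell+1}}$. The columns of $Y_\ell$ are i.i.d. with second moment $I+\beta^2K_\ell K_\ell^\top$. Since $\beta^2\|K_\ell\|^2\le2\theta\le1$, they satisfy the hypothesis of Lemma 7. With probability $1-o(1)$, for all $\ell$,
$$\|Y_\ell Y_\ell^\top/N-I-\beta^2K_\ell K_\ell^\top\|=O(\sqrt{m/N})=o(\theta/L^2).$$
Each row group of $Y$ meets exactly two blocks. Summing over blocks therefore at most doubles the error, and
$$\big\|YY^\top/N-2I-\beta^2H(C_\pm\otimes I_r)H^\top\big\|=o(\theta/L^2),\tag{4}$$
where
$$C_\pm=\sum_{\ell<L}(e_\ell+e_{\ell+1})(e_\ell+e_{\ell+1})^\top+(e_L\pm e_1)(e_L\pm e_1)^\top .$$

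The eigenvalues of $C_\pm$ are $2+2\cos\phi$ with $e^{iL\phi}=\pm1$. The largest is $4$ for $C_+$, and $2+2\cos(\pi/L)\le4-4/L^2$ for $C_-$. By (3), the top $Lr$ eigenvalues of $\beta^2H(C_\pm\otimes I_r)H^\top$ are those of $C_\pm\otimes I_r$, each multiplied by $v\theta(1+o(L^{-2}))$. Together with (4) and Weyl's inequality, this proves the first two claims.

For the third, the signal contributes at most $\beta r\le\sqrt m$ to each entry. With probability $1-o(1)$, every noise entry also has absolute value at most $\sqrt m$. ∎

Lemma 16 needs two auxiliary results. The first controls the noise seen by an adaptive algorithm. It places no limit on how the queries are distributed among rows or columns.

**Lemma 17 (Adaptively masked noise).** *Suppose a deterministic algorithm adaptively reads at most $m^2$ distinct entries of a standard Gaussian $2m\times N$ matrix. Let $\tilde W$ contain the entries read, with zeros elsewhere. Let $D$ be diagonal, with $D_{ii}$ the number of entries read in row $i$. With probability $1-O(m^{-3})$:*

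*(a) $\|\tilde W_{*,P}\|^2=O(m+|P|L)$ simultaneously for all $P\subseteq[N]$;*

*(b) $\|\tilde W\tilde W^\top-D\|=O(mL^{3/2})$.*

*Proof.* The successive answers $\xi_1,\xi_2,\dots$ are independent standard Gaussians, and the position of each is determined by the earlier answers. If the algorithm stops early, we pad the sums below with zero coefficients.

For $1\le t\le2m$, let $\tilde W^{(t)}$ retain only the first $t$ entries read in each column. Thus $\tilde W^{(2m)}=\tilde W$. We prove (a) for all these matrices.

For fixed unit vectors $u,z$, we have $u^\top\tilde W^{(t)}z=\sum_sc_s\xi_s$. Each $c_s$ is determined by the earlier answers, and $\sum_sc_s^2\le\sum_{i,j}u_i^2z_j^2=1$. By Lemma 8 with $d=1$, the sum exceeds $\gamma$ in absolute value with probability at most $2e^{-\gamma^2/2}$.

For a set $P$ of size $k$, the norm $\|\tilde W^{(t)}_{*,P}\|$ is at most twice the maximum of this bilinear form over $1/4$-nets of the two unit spheres. There are at most $9^{2m+k}$ pairs of net points and at most $N^k$ sets $P$, and $\log N=O(L)$. Take $\gamma^2$ to be a large constant multiple of $m+kL$. A union bound over $t$, $k$, $P$ and the nets proves (a) for every $\tilde W^{(t)}$, with failure probability at most $e^{-m}$.

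For (b), consider first the diagonal. The answers in a fixed row, in the order they are read, form a prefix of an i.i.d. Gaussian sequence. Apply the chi-squared tail bound with a union bound over the $2m$ rows and the $m^2$ prefix lengths. With probability $1-O(m^{-3})$, every diagonal entry of $\tilde W\tilde W^\top-D$ is $O(m\sqrt L)$ in absolute value. The same tail bound gives $\|\tilde W\|_F^2\le2m^2$ with this probability.

Suppose that query $s$ is $(i,j)$, and let $y$ be the masked column $j$ just before that query. Then $y_i=0$. The off-diagonal part of $\tilde W\tilde W^\top$ equals $\sum_s\xi_sM_s$, where
$$M_s=e_iy^\top+ye_i^\top,\qquad M_s^2=\|y\|^2e_ie_i^\top+yy^\top .$$
We bound the two contributions to $\sum_sM_s^2$ separately.

- No position is queried twice. So the terms $\|y\|^2e_ie_i^\top$ sum to a diagonal matrix with entries at most $\|\tilde W\|_F^2\le2m^2$.
- Let $P_t$ be the set of columns queried more than $t$ times, so that $|P_t|\le m^2/t$. The terms $yy^\top$ sum to $\sum_{t=1}^{2m-1}\tilde W^{(t)}_{*,P_t}(\tilde W^{(t)}_{*,P_t})^\top$. By (a), this has norm at most $\sum_tO(m+m^2L/t)=O(m^2L^2)$.

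On these events $\|\sum_sM_s^2\|=O(m^2L^2)$. Lemma 8 now bounds the off-diagonal part by $O(mL^{3/2})$, with additional failure probability $O(m^{-3})$. ∎

The second result says that a cycle of weak interactions is almost unaffected by a sign.

**Lemma 18 (Decay around a cycle).** *Let $Q=[-1,1]^m$. Let $F_1,\dots,F_L$ be smooth functions on $Q\times Q$ with $F_\ell(-x,-y)=F_\ell(x,y)$ and $\|\nabla^2F_\ell\|\le1/8$ everywhere. For independent $h_1,\dots,h_L\sim\nu^{\otimes m}$, define*
$$Z_\pm=\mathbb E\exp\Big(\sum_{\ell<L}F_\ell(h_\ell,h_{\ell+1})+F_L(h_L,\pm h_1)\Big).\tag{5}$$
*Then $|\log(Z_+/Z_-)|\le2m\,4^{-L}$.*

*Proof.* Put $G_1=F_1$ and
$$G_{\ell+1}(x,y)=\log\mathbb E_{z\sim\nu^{\otimes m}}\exp\big(G_\ell(x,z)+F_{\ell+1}(z,y)\big).$$
Since $\nu$ is symmetric, $G_\ell(-x,-y)=G_\ell(x,y)$. Write $\nabla_1,\nabla_2$ for derivatives in the first and second arguments. We show by induction that, throughout $Q\times Q$,
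$$\nabla_2^2G_\ell\preceq\tfrac14I,\qquad\|\nabla_1\nabla_2G_\ell\|\le4^{-\ell}.\tag{6}$$

The case $\ell=1$ holds by hypothesis. For the inductive step, fix $x,y$, and let $\mu$ be the law on $Q$ with density proportional to $e^{-U}$, where
$$U(z)=\tfrac12\|z\|^2-G_\ell(x,z)-F_{\ell+1}(z,y).$$
Then $\nabla^2U\succeq(1-\frac14-\frac18)I\succeq\frac12I$. For unit vectors $a,b$, let
$$f(z)=a^\top\nabla_1G_\ell(x,z),\qquad \tilde f(z)=b^\top\nabla_2F_{\ell+1}(z,y).$$
Their gradients have norms at most $4^{-\ell}$ and $1/8$. By Lemma 9, $\operatorname{Var}_\mu f\le2\cdot16^{-\ell}$ and $\operatorname{Var}_\mu\tilde f\le1/32$. Differentiating under the integral gives
$$|a^\top(\nabla_1\nabla_2G_{\ell+1})b|=|\operatorname{Cov}_\mu(f,\tilde f)|\le4^{-\ell-1}$$
and
$$b^\top(\nabla_2^2G_{\ell+1})b=\mathbb E_\mu\big[b^\top(\nabla_2^2F_{\ell+1})b\big]+\operatorname{Var}_\mu\tilde f\le\tfrac18+\tfrac1{32}\le\tfrac14 .$$
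This proves (6).

By the symmetry of $G_L$, for every $x\in Q$,
$$2\big(G_L(x,x)-G_L(x,-x)\big)=\int_{-1}^1\int_{-1}^1x^\top(\nabla_1\nabla_2G_L)(sx,tx)\,x\,ds\,dt .$$
The right side is at most $4m\,4^{-L}$ in absolute value. Since $Z_\pm=\mathbb E_x e^{G_L(x,\pm x)}$, the lemma follows. ∎

*Proof of Lemma 16.* By conditioning on its random bits, we may assume that the algorithm is deterministic. We may also assume that it reads exactly $m^2$ distinct entries of the blocks $Y_\ell$.

*Reduction to one cycle.* Pass from $\mathcal D_+$ to $\mathcal D_-$ by changing the $r$ signs one at a time. When $s_a$ changes, condition on the hidden vectors of all other cycles. Their contribution is then a fixed matrix, which can be built into the algorithm. It therefore suffices to bound the advantage by $O(Lm^{-3})$ for the single-cycle input
$$Y_\ell=W_\ell+\beta\binom{h_\ell}{h_{\ell+1}}g_\ell^\top,\qquad h_{L+1}=\pm h_1 .$$
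The total advantage is then $O(rLm^{-3})=o(1)$.

*The likelihood of a transcript.* A transcript is the vector of the $m^2$ answers. It determines the queried positions. Let $X_\ell$ contain the entries read from $Y_\ell$, with zeros elsewhere. Let $D_\ell$ be the diagonal matrix that counts the queries in each row of that block.

Given the hidden vectors, each answer is a unit-variance Gaussian whose mean is the signal at the queried position. Write $u_\ell=(h_\ell,h_{\ell+1})$. The density of the transcript relative to the standard Gaussian measure is
$$\prod_\ell\exp\Big(\beta\,u_\ell^\top X_\ell\,g_\ell-\frac{\beta^2}2u_\ell^\top D_\ell u_\ell\Big).$$
Average over the $g_\ell$, and then over the $h_\ell$. The two resulting densities are exactly $Z_\pm$ from (5), for the even functions
$$F_\ell(u)=\sum_{j=1}^N\log\cosh\big(\beta\langle(X_\ell)_{*,j},u\rangle\big)-\frac{\beta^2}2u^\top D_\ell u .$$
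Call a transcript *good* if $\|\nabla^2F_\ell(u)\|\le1/8$ for all $\ell$ and all $u\in[-1,1]^{2m}$.

*Most transcripts are good.* Fix $\ell$ and drop it from the notation. With $w_j=\tanh^2(\beta\langle X_{*,j},u\rangle)\in[0,1]$,
$$\nabla^2F(u)=\beta^2\Big(XX^\top-D-\sum_jw_jX_{*,j}X_{*,j}^\top\Big).\tag{7}$$

Condition on the hidden vectors and on the noise in the other blocks. The algorithm is now a deterministic adaptive procedure on $W_\ell$. So the conclusions of Lemma 17 hold with probability $1-O(m^{-3})$, and we assume that they do.

Write $X=\tilde W+E$, where $E$ is the masked signal. It has at most $m^2$ nonzero entries, each of absolute value at most $\beta$. Hence $\|E\|\le\beta m=\sqrt m\,L^{-4}$, and Lemma 17(a) also holds for $X$. Taking $P=[N]$ in that lemma gives $\|\tilde W\|=O(\sqrt m\,L^{11})$. Therefore
$$\|XX^\top-D\|\le\|\tilde W\tilde W^\top-D\|+2\|\tilde W\|\|E\|+\|E\|^2=O(mL^7).\tag{8}$$

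For $u\in[-1,1]^{2m}$ we have $u^\top Du\le m^2$ and $\|u\|^2\le2m$. By (8),
$$\sum_jw_j\le\beta^2u^\top XX^\top u=O(\beta^2m^2L^7)=O(m/L).$$
Let $P(t)=\{j:w_j>t\}$. Applying Lemma 17(a) to these sets,
$$\Big\|\sum_jw_jX_{*,j}X_{*,j}^\top\Big\|\le\int_0^1\|X_{*,P(t)}\|^2\,dt=O\Big(m+L\sum_jw_j\Big)=O(m).\tag{9}$$
Since $\beta^2=L^{-8}/m$, equations (7)–(9) give $\|\nabla^2F(u)\|=O(1/L)$ uniformly in $u$. By a union bound over $\ell$, the transcript is good with probability $1-O(Lm^{-3})$ under either sign.

*Conclusion.* On a good transcript, Lemma 18 gives $|\log(Z_+/Z_-)|\le2m\,4^{-L}\le2m^{-3}$. Thus $Z_+-Z_-\le2m^{-3}Z_+$ there. Integrate the positive part of $Z_+-Z_-$ against the Gaussian measure. The total variation distance between the two transcript laws is at most
$$\Pr\nolimits_+[\text{the transcript is not good}]+2m^{-3}=O(Lm^{-3}),$$
as required. ∎

*Proof of Theorem 4.* Let $\Lambda=\log(1/\varepsilon)$ and $m=\lfloor\varepsilon^{-1}\Lambda^{-70}\rfloor$, so that $L=\Theta(\Lambda)$. The matrix $A_0$ in (1) has order
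$$n_0=L(m+N)\le2mL^{22}\le1/\varepsilon\le n .$$
Let $b=\lfloor n/n_0\rfloor\ge n/(2n_0)$. Form $A$ by replacing each entry of $A_0$ with a constant $b\times b$ block, and padding with zeros to order $n$. Its nonzero eigenvalues are $b$ times those of $A_0$. Each query to $A$ costs at most one query to $Y$.

The eigenvalues of $A_0$ are $1$ and $1\pm\sigma_i(Y)/(\rho\sqrt N)$. By Lemma 15, the following hold with probability $1-o(1)$:

- Under either law, $A$ has entries in $[-1,1]$.
- Under $\mathcal D_-$, $A$ is PSD.
- Under $\mathcal D_+$, $A_0$ has at least $r$ eigenvalues below $-\Omega(L^{-10})$.

In the last case, $A$ has at least $r=\Omega(\varepsilon^{-1}\Lambda^{-75})$ negative eigenvalues of magnitude
$$\Omega\big(n/(mL^{32})\big)=\Omega(\varepsilon n\Lambda^{38}).$$
So for every $p\ge2$ and all sufficiently small $\varepsilon$,
$$\min_{B\succeq0}\|A-B\|_{S_p}=\Omega\big(\varepsilon^{1-1/p}\,n\,\Lambda^{38-75/p}\big)\ge\varepsilon^{1-1/p}\,n .\tag{10}$$

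For $p=2$, this says that $A$ is $\varepsilon$-far. A tester therefore distinguishes $\mathcal D_+$ from $\mathcal D_-$ with advantage at least $1/3-o(1)$. By Lemma 16, it makes more than $m^2=\Omega(\varepsilon^{-2}\Lambda^{-140})$ queries. ∎

*Proof of Corollary 5.* Put $\varepsilon=\delta^{p/(p-1)}$. The lower bound follows from (10) and Lemma 16.

For the upper bound, run Algorithm 1 and the tester of Theorem 10, both with parameter $\varepsilon$, and reject if either rejects. This is non-adaptive, uses $\tilde O(\varepsilon^{-2})$ queries, and always accepts PSD matrices.

Let $\zeta$ be the vector of negative eigenvalues of $A/n$. If $\|\zeta\|_\infty<\varepsilon$ and $\|\zeta\|_2^2<\varepsilon$, then
$$\|\zeta\|_p^p\le\|\zeta\|_\infty^{p-2}\|\zeta\|_2^2<\varepsilon^{p-1}=\delta^p .$$
Hence, whenever $\|\zeta\|_p\ge\delta$, at least one of the two testers rejects with probability at least $2/3$. ∎
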